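\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gr}{\operatorname{gr}}

\title{A van Kampen theorem for noncommutative\\ Legendrian rational symplectic field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We cut the Lagrangian projection of a Legendrian link in $\R^3$ along any finite collection of disjoint lines and closed curves, attach a curved differential graded category over $\Z$ to each piece, and prove that Ng's noncommutative rational symplectic field theory is obtained from these categories by pushouts. Cutting along a vertical line and discarding the disks with several positive corners recovers Sivek's van Kampen theorem for the Chekanov-Eliashberg algebra. Cutting along a small circle instead, we prove Ng's conjecture that his algebra is invariant under unrestricted Legendrian isotopy.
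\end{abstract}

\section{Introduction}

\subsection{The rational SFT invariant}

Let $\Lambda$ be a Legendrian link in $(\R^3,\ker(dz-y\,dx))$. Its Chekanov-Eliashberg algebra \cite{Che} is a differential graded algebra (DGA) which counts immersed polygons with one positive corner in the $xy$-projection of $\Lambda$. This is the first layer of symplectic field theory \cite{EGH}. For knots, Ng \cite{Ng10} constructed the next layer, the \emph{LSFT algebra}, which counts polygons with any number of positive corners. It is noncommutative, its differential contains a term from string topology, and it is curved: $d^2$ is the commutator with an element $F$. Chen \cite{Chen} extended the curved structure to links by keeping only composable words.

Sivek \cite{Siv} showed that when a simple front is cut by a vertical line, its Chekanov-Eliashberg algebra over $\Z/2$ is the pushout of algebras attached to the two halves. This was extended to higher dimensions by Harper and Sullivan \cite{HS}, and to tangles inserted at a vertex of a Legendrian graph by An and Bae \cite{AB}. There are also gluing formulas for decompositions of Weinstein manifolds \cite{AE,Asp}. All of these results concern disks with one positive puncture. The closest result to ours is that of Wlodek \cite{Wlo}, who proved a pushout theorem for the \emph{commutative quotient} of the LSFT algebra of a knot, again for a simple front and a vertical line.

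We prove a van Kampen theorem for the LSFT algebra itself, with no normal form for either the diagram or the cut. We work with a curved category $S(\Lambda)$ whose objects are points of $\Lambda$; for a knot, the endomorphisms of any object form Ng's algebra. To a curve $\Gamma$ transverse to the diagram we attach a curved category $I(\Gamma)$. To a region $U$ of the plane we attach a curved category $S(U)$, which depends only on $U$ and the tangle above it, and a morphism $w:I(\partial U)\to S(U)$. For $U=\R^2$ we get $S(\Lambda)$.

\begin{thm*}
Let $\Lambda$ be any Legendrian link with generic $xy$-projection, and let $U_1,U_2$ be regions which meet along a union $\Gamma$ of common boundary lines and circles. Then
\[
\xymatrix{I(\Gamma)\ar[r]\ar[d] & S(U_2)\ar[d]\\ S(U_1)\ar[r] & S(U_1\cup U_2)}
\]
is a pushout square of curved categories over $\Z$.
\end{thm*}

Sivek's square is a quotient of a special case of this one (Section~\ref{sec:CE}). Compared with \cite{Wlo}, the theorem retains the noncommutative product and the curvature, and it allows links, arbitrary diagrams and closed cuts. In this generality a polygon can cross $\Gamma$ many times, so neither side is a subalgebra of the whole in the obvious way. Polygons can also wind around a circle of $\Gamma$ or cover the disk inside it. We consider only disks in dimension three, and we do not treat the annuli of \cite{Duk}.

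Closed cuts reduce a Reidemeister move to a computation with finitely many polygons. Ng proved that his algebra is invariant under a restricted class of isotopies \cite[Theorem 2.28]{Ng10}, which suffices to obtain a knot invariant from resolutions of fronts. He conjectured in the introduction of that paper that the restriction can be removed. In Section~\ref{sec:moves} we prove this, for links as well as knots.

\begin{thm*}
Any two Legendrian isotopic links with generic $xy$-projections have equivalent LSFT algebras.
\end{thm*}

\subsection{The category of a Lagrangian diagram}\label{sec:closed}

This section presents Ng's construction in the form we will need. The fact that it is curved will be reproved in Section~\ref{sec:region}. Morphisms are composed from left to right.

\begin{defn}
A \emph{curved category} is a small $\Z$-linear, $\Z$-graded category with the following data:
\begin{enumerate}
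\item a descending filtration $\cF^r$, for real $r\ge0$, which is complete and Hausdorff in each degree, where $\cF^0$ is everything and $\cF^r\cF^s\subset\cF^{r+s}$;
\item a derivation $d$ of degree $-1$ preserving the filtration;
\item endomorphisms $F_u$ of degree $-2$ such that $dF_u=0$, and $d^2y=F_uy-yF_v$ for every $y:u\to v$.
\end{enumerate}
A \emph{morphism} is a graded linear functor which commutes with $d$, preserves the elements $F_u$, and sends $\cF^r$ into $\cF^{\kappa r}$ for some constant $\kappa>0$.
\end{defn}

Orient $\Lambda$, and assume that its $xy$-projection, which we call the \emph{diagram}, has only transverse double points. Each crossing gives two \emph{letters}: $q$ jumps from the upper strand to the lower one, and $p$ jumps back. Their \emph{actions} $\ell(q)=-\ell(p)>0$ are given by the length of the Reeb chord. A \emph{word} is a composable sequence $\lambda_0s_1\lambda_1\cdots s_n\lambda_n$ of letters $s_i$ and homotopy classes $\lambda_i$ of paths in $\Lambda$. Its action is $\sum\ell(s_i)$ and its \emph{weight} is $\sum\max(0,-\ell(s_i))$.

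The objects of $S(\Lambda)$ are the points of $\Lambda$ which do not lie over crossings. The morphisms of a given degree are the integer combinations of words of that degree having only finitely many terms below each weight, and the filtration is by weight. Since the weight of a word is at least minus its action, \emph{replacing letters by words of no larger action preserves the filtration}. We will use this observation often.

A \emph{convex path} follows the diagram without backtracking, and at each crossing either goes straight or makes a left turn, called a \emph{corner}. We regard it as a morphism by taking its word and multiplying by $-1$ for each corner whose quadrant lies to the right of the oriented understrand. Number the four rays at a crossing clockwise by $k\in\Z/4$. Let $c_k$ be the corner from ray $k$ to ray $k+1$, and let $\tau_k$ be the straight passage from ray $k$ to ray $k+2$. We omit from the notation paths which meet no crossing. Opposite quadrants carry the same letter and opposite signs, so
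\begin{equation}\label{eq:rel}
\tau_k\tau_{k+2}=1,\qquad \tau_kc_{k+2}+c_k\tau_{k+1}=0,
\end{equation}
and these generate all relations among the $\tau_k$ and $c_k$.

For each object $u$, choose a real number $\theta_u$ representing the direction of the oriented diagram at $u$. A convex path $\xi:u\to v$ whose direction turns through a total angle $\operatorname{rot}\xi$, corners included, has degree
\[
|\xi|=(\theta_v-\theta_u-\operatorname{rot}\xi)/\pi\in\Z .
\]
This is compatible with \eqref{eq:rel} and so grades all words. Let $\epsilon(\xi)=\pm1$ according to whether $\xi$ sets out along or against the orientation of $\Lambda$. The corresponding sign at the end of $\xi$ is $(-1)^{|\xi|}\epsilon(\xi)$. If we write $D\xi=\epsilon(\xi)\,d\xi$, the Leibniz rule therefore reads
\begin{equation}\label{eq:leib}
\epsilon(\xi)\,d(\xi\xi')=(D\xi)\xi'\pm\xi(D\xi'),
\end{equation}
with the minus sign exactly when $\xi\xi'$ backtracks at the junction.

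\begin{defn}
A \emph{polygon} is an orientation-preserving immersion of a disk into $\R^2$, up to reparametrization, whose counterclockwise boundary is a closed convex path and which covers a single quadrant at each left turn.

Let $v$ be a corner, a straight passage, or a point $u^\pm$ of $\Lambda$ with a direction. Then $R(v)$ is the sum, over all polygons with a marked occurrence of $v$ in their boundary, of the rest of the boundary, read from the end of $v$ to its beginning. At a crossing we write $C_k=R(c_k)$ and $T_k=R(\tau_k)$.
\end{defn}

By Stokes' theorem every polygon $P$ satisfies
\begin{equation}\label{eq:stokes}
\ell(\partial P)=-\operatorname{area}(P).
\end{equation}
Triangulate a large disk so that the diagram lies in the $1$-skeleton. Every polygon is tiled by copies of the triangles, so there are finitely many polygons below any given area, and their areas are bounded away from zero. Hence $R(v)$ converges.

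We define $d$ to vanish on paths which meet no crossing, and set
\begin{gather}
D\tau_k=c_kc_{k+1},\qquad Dc_k=-\tau_kC_{k+1}-C_{k-1}\tau_{k-1},\label{eq:d}\\
F_u=R(u^+)+R(u^-).\label{eq:F}
\end{gather}
This is consistent with \eqref{eq:rel}. Indeed, by \eqref{eq:leib} the differentials of the two relations are, up to sign,
\[
c_kc_{k+1}\tau_{k+2}-\tau_kc_{k+2}c_{k+3}\quad\text{and}\quad (Dc_k)\tau_{k+1}-\tau_kDc_{k+2}.
\]
In the first, both products equal $-c_k\tau_{k+1}c_{k+3}$. In the second, both equal $-\tau_kC_{k+1}\tau_{k+1}-C_{k-1}$. The boundary of a polygon rotates by $2\pi$, so $d$ has degree $-1$ and $F_u$ has degree $-2$. By \eqref{eq:stokes}, $d$ does not increase action.

\begin{rem}
For a knot, the endomorphisms of $u$ are the broken closed strings of \cite{Ng10} based at $u$. The first formula in \eqref{eq:d} is the string differential and the second is the SFT differential. In the latter, a polygon with a marked corner $s$ contributes to the differential of the opposite letter. Its sign is the product of its corner signs, the direction of the side leaving $s$, and $+1$ or $-1$ according to whether $s$ is a $p$ or a $q$. This is the rule of \cite[Section 2.3]{Ng10}. Putting the corner signs on the other side of the understrand, or on one side of the overstrand, only replaces some generators by their negatives.
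\end{rem}

\section{The bordered LSFT category}

\subsection{The category of a dividing curve}

A \emph{dividing curve} is a properly embedded smooth $1$-manifold $\Gamma\subset\R^2$ with finitely many components which is transverse to the diagram and misses the crossings. We identify the points where it meets the diagram with points of $\Lambda$. An \emph{arc} is an immersed path $\gamma$ in $\Gamma$ between two such points, up to reparametrization. Equivalently, it is a nontrivial homotopy class of paths. It may run in either direction, and it may wind around a circle many times.

To an arc $\gamma$ from $i$ to $j$ we attach a letter $x_\gamma:i\to j$ of action
\[
\ell(x_\gamma)=z(i)-z(j)+\int_\gamma y\,dx .
\]
We picture $x_\gamma$ as a \emph{detour}: it arrives at $i$ along the diagram from the left of $\gamma$, turns left onto $\gamma$, and at $j$ turns left onto the diagram again. This defines $\operatorname{rot}x_\gamma$, $|x_\gamma|$ and $\epsilon(x_\gamma)$ as for convex paths.

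\begin{defn}
The category $I(\Gamma)$ is the free category on the letters $x_\gamma$, completed with respect to weight, with
\begin{equation}\label{eq:dI}
Dx_\gamma=\sum_{\alpha\beta\simeq\gamma}\pm x_\alpha x_\beta-e_\gamma,\qquad
F_i=\sum_{\gamma(0)=i}x_\gamma x_{\gamma^{-1}} .
\end{equation}
The first sum is over pairs of arcs whose composite is homotopic to $\gamma$. The sign is $+$ if $\alpha$ and $\beta$ run in the same direction and $-$ otherwise. We put $e_\gamma=1$ if $\gamma$ goes exactly once clockwise around a circle, and $e_\gamma=0$ otherwise.
\end{defn}

\begin{prop}\label{prop:I}
$I(\Gamma)$ is a curved category.
\end{prop}

\begin{proof}
Both $\ell(x_\gamma)$ and $|x_\gamma|+1$ are additive under composition of homotopy classes. On a clockwise loop they equal the enclosed area and $2$, respectively. This gives the required degrees and shows that $d$ does not increase action. It also shows that a fixed class has only finitely many factorizations into two or three arcs below any given weight, so all the sums below converge.

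Orient $\Gamma$, and let $o(\gamma)=\pm1$ be the direction of $\gamma$. The sign $\eta_i=o(\gamma)\epsilon(x_\gamma)$ depends only on $i=\gamma(0)$, and $(-1)^{|x_\gamma|}=-\eta_i\eta_j$ if $\gamma$ ends at $j$. Consider formal sums of homotopy classes with coefficients in $I(\Gamma)$. Put $X=\sum o(\gamma)x_\gamma\cdot\gamma$, let $Z$ be the sum of the clockwise loops, and regard $\eta$ and $F$ as sums of constant paths. The constant part of $X^2$ is $-F$, and \eqref{eq:dI} says that
\begin{equation}\label{eq:MC}
dX=\eta\,(X^2+F-Z).
\end{equation}
Since $Z$ commutes with $X$, we get
\[
d(X^2)=(dX)X-\eta X\eta\,dX=\eta(FX-XF).
\]
The right side has no constant part, so $dF=0$. Applying $d$ to \eqref{eq:MC} now gives $d^2X=FX-XF$.
\end{proof}

\begin{rem}
Keeping only the arcs in one direction on a line gives the interval algebra of \cite{Mis,Siv}. Keeping only the clockwise arcs on a circle gives, up to conventions, the algebra of a $1$-handle \cite{EN} or of a vertex \cite{AB}. Equation \eqref{eq:MC} is a matrix factorization identity, similar to those which arise from polygon counts in \cite{CHL}.
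\end{rem}

\subsection{The category of a region}\label{sec:region}

A \emph{region} is a closed subset $U\subset\R^2$ which is a $2$-dimensional submanifold whose boundary is a dividing curve. Let $\Lambda_U$ be the part of $\Lambda$ above $U$. An arc in $\partial U$ is \emph{positive} if $U$ lies on its left.

We repeat the definitions of Section~\ref{sec:closed} for $\Lambda_U$, with an additional letter $x_\gamma$ for each positive arc. Convex paths may now take detours along positive arcs, and a \emph{turn} will mean either a corner or a detour. A polygon must have at least one side on the diagram. Its image need not lie in $U$, since it may cover a hole of $U$. Formula \eqref{eq:stokes} and the finiteness statement after it still hold, and $R(x_\gamma)$ is defined in the same way as $R(c_k)$.

\begin{defn}
Let $S(U)$ be the resulting completed category. The functor $w:I(\partial U)\to S(U)$ is given, for each positive arc $\gamma$, by
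\[
w(x_\gamma)=x_\gamma,\qquad w(x_{\gamma^{-1}})=R(x_\gamma).
\]
The differential and curvature of $S(U)$ are given by \eqref{eq:d}, \eqref{eq:F}, and
\begin{equation}\label{eq:dx}
Dx_\gamma=\sum_{\alpha\beta=\gamma}x_\alpha x_\beta-\sum_\beta\bigl(x_{\gamma\beta}R(x_\beta)+R(x_\beta)x_{\beta\gamma}\bigr)-e_\gamma ,
\end{equation}
where $\alpha$ and $\beta$ range over positive arcs. At an endpoint of $\Lambda_U$ we use the curvature of a nearby interior point.
\end{defn}

The right side of \eqref{eq:dx} is the image under $w$ of the differential in \eqref{eq:dI}. The functor $w$ preserves degree, because $x_\gamma x_{\gamma^{-1}}$ and $x_\gamma R(x_\gamma)$ both have degree $-2$. By \eqref{eq:stokes} it does not increase action.

For the next lemma, consider disks which are polygons except for one right turn, from ray $k$ to ray $k+3$ of a given crossing, where they cover three quadrants. Let $O_k$ be the sum of the rest of their boundaries.

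\begin{lem}\label{lem:slit}
For every crossing, positive arc $\gamma$, and interior object $u$, we have
\begin{align}
DC_k&=-c_{k+1}T_k-\tau_{k+1}O_k-T_{k-1}c_{k-1}-O_{k-2}\tau_{k-2},\label{eq:s1}\\
DR(x_\gamma)&=\sum_{\alpha\beta=\gamma}R(x_\beta)R(x_\alpha)-\sum_\beta\bigl(x_\beta R(x_{\gamma\beta})+R(x_{\beta\gamma})x_\beta\bigr)-e_{\gamma^{-1}},\label{eq:s2}\\
DR(u^+)&=DR(u^-).\label{eq:s3}
\end{align}
\end{lem}

\begin{proof}
We adapt the slit argument of \cite{Che,Ng10}. A \emph{slit polygon} is defined like a polygon, except at one point of a side on the diagram, called the tip. There the map is modelled on $\zeta\mapsto\zeta^2$ on the upper half-plane, so the boundary runs out along one bank of a slit and back along the other.

Let $v$ be one of $c_k$, $x_\gamma$, $u^\pm$. To a slit polygon with a marked occurrence of $v$ we attach the signed word of the rest of its boundary. Sliding the tip along $\Lambda$ changes neither this word nor the area. The preimage of the diagram is a finite graph, so the tip can slide only finitely far. The marked slit polygons therefore form intervals, finitely many below any given area. Each has a long end and a short end, and
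\begin{equation}\label{eq:ends}
\sum_{\text{short ends}}\text{word}=\sum_{\text{long ends}}\text{word}.
\end{equation}
We first list the ends which do not involve the mark. There are two kinds of long end.

(L1) The tip hits the boundary of the domain, possibly on a bank of the slit. No strand enters the interior at a left turn, so it hits a straight passage or an interior point of a detour. The domain falls into two polygons with adjacent turns. One of them carries the mark, and the other is attached to it at an unmarked turn. Conversely, two such polygons can be glued along a short piece of their common strand. These ends thus correspond to the terms of $DR(v)$ which come from $Dc_k$ or from the second sum in \eqref{eq:dx}.

(L2) The tip reaches $\partial U$ at an interior point of the domain. A collar of the boundary of the domain maps into the interior of $U$, except along the detours themselves. So this point lies on an interior circle in the preimage of $\partial U$. The boundary of an immersed disk has rotation number one, so the disk inside that circle maps diffeomorphically onto the disk bounded by a circle of $\partial U$. Deleting it leaves a polygon with a detour once clockwise around this circle. Conversely, any such detour can be filled in. These ends correspond to the terms of $DR(v)$ which come from the last term of \eqref{eq:dx}.

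At a short end, the slit has shrunk until one of its banks reaches a turn or the marked point. Again there are two kinds not involving the mark.

(S1) Both banks turn. The two turns merge into a straight passage or into a single detour, and we obtain a polygon. Conversely, a short slit can be opened at any straight passage, and at any interior point of a detour which lies on the diagram. These ends correspond to the terms of $DR(v)$ which come from $D\tau_k$ or from the first sum in \eqref{eq:dx}.

(S2) Only one bank turns. This can happen only at a crossing, and we obtain a disk which covers three quadrants there. Each such disk can be slit in exactly two ways. The two words differ by replacing $c_k\tau_{k+1}$ with $\tau_kc_{k+2}$, so they cancel by \eqref{eq:rel}.

By \eqref{eq:leib}, the terms (S1) occur in $DR(v)$ with sign $+$, and the terms (L1) and (L2) occur with sign $-$. There are no other terms. Hence \eqref{eq:ends} shows that $DR(v)$ is the sum over the long ends involving the mark, minus the sum over the short ends involving the mark.

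If $v=c_k$, these ends are all short, and the slit lies on ray $k+1$ or on ray $k$. In either case the other bank turns or goes straight. The four possibilities give the four terms of \eqref{eq:s1}.

If $v=x_\gamma$, the tip can hit the marked detour, which gives the first sum in \eqref{eq:s2}. The slit can also shrink to an endpoint of $\gamma$. If its other bank belongs to a second detour $x_\beta$, we get the second sum. Otherwise both banks belong to the marked detour, and the limit is an immersed disk with its whole boundary on $\partial U$. This happens exactly once if $\gamma$ is a simple counterclockwise loop, and never otherwise, which gives the last term.

If $v=u^\pm$, the ends in question are the slit polygons with tip at $u$, read from tip to tip. Lengthening the slit produces two preimages of $u$ with opposite directions. So each of these occurs once for $u^+$ and once for $u^-$, which proves \eqref{eq:s3}.
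\end{proof}

\begin{prop}\label{prop:S}
$S(U)$ is a curved category, and $w$ is a morphism.
\end{prop}

\begin{proof}
The functor $w$ commutes with $d$ on $x_\gamma$ by \eqref{eq:dx}, and on $x_{\gamma^{-1}}$ by \eqref{eq:s2}. A polygon passing near an endpoint $i$ of $\Lambda_U$ has a detour which begins or ends at $i$, so $w(F_i)=F_i$. Proposition~\ref{prop:I} then gives $d^2x_\gamma=Fx_\gamma-x_\gamma F$. By \eqref{eq:s3} we have $dF_u=DR(u^+)-DR(u^-)=0$.

Since $d^2-[F,\cdot\,]$ is a continuous derivation which vanishes on paths meeting no crossing, it remains to evaluate it on $\tau_k$ and $c_k$. The curvature on ray $k$ is
\[
F_k=c_kC_k+\tau_kT_k+C_{k-1}c_{k-1}+T_{k-2}\tau_{k-2}.
\]
Using \eqref{eq:leib} and then \eqref{eq:rel}, we find
\begin{align*}
d^2\tau_k&=(Dc_k)c_{k+1}-c_kDc_{k+1}\\
&=(c_kC_k+C_{k-1}c_{k-1})\tau_k-\tau_k(c_{k+2}C_{k+2}+C_{k+1}c_{k+1}).
\end{align*}
This equals $F_k\tau_k-\tau_kF_{k+2}$, in which the terms containing $T$ cancel. Next,
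\[
d^2c_k=-D(\tau_kC_{k+1})+D(C_{k-1}\tau_{k-1}).
\]
When we substitute \eqref{eq:s1}, the expression $O_{k+1}+\tau_kO_{k-1}\tau_{k-1}$ appears once with each sign. What remains is
\[
-c_kc_{k+1}C_{k+1}+\tau_k(c_{k+2}T_{k+1}+T_kc_k)+C_{k-1}c_{k-1}c_k-(c_kT_{k-1}+T_{k-2}c_{k-2})\tau_{k-1},
\]
and by \eqref{eq:rel} this is $F_kc_k-c_kF_{k+1}$.
\end{proof}

\subsection{The van Kampen theorem}

Let $U_1$ and $U_2$ be regions whose intersection $\Gamma$ is a union of components of both $\partial U_1$ and $\partial U_2$, and let $U=U_1\cup U_2$. We write $w_i:I(\Gamma)\to S(U_i)$ for the restrictions of the morphisms above. Detours along $\Gamma$ will be called \emph{inner}.

Let $M$ be the completed category of words in paths of $\Lambda_U$ and in all the letters of $U_1$ and $U_2$. By the van Kampen theorem for the fundamental groupoid of a graph, $M$ is the completed free product of $S(U_1)$ and $S(U_2)$ over their common objects. The two differentials therefore extend to a derivation $d_M$. The words without inner detours span a copy of $S(U)$ inside $M$, though $d_M$ need not preserve it.

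Let $J\subset M$ be the closed ideal generated by the elements $w_1(x_\gamma)-w_2(x_\gamma)$. It contains $w_1(y)-w_2(y)$ for every $y\in I(\Gamma)$, so Proposition~\ref{prop:S} gives
\begin{equation}\label{eq:dJ}
d_MJ\subset J .
\end{equation}
Each arc $\gamma$ of $\Gamma$ is positive for exactly one of the two regions. Up to sign, the generators of $J$ are thus the elements $x_\gamma-R(x_{\gamma^{-1}})$, with $R$ computed in the other region. Let $\sigma:M\to M$ be the continuous functor which makes the substitution $x_\gamma\mapsto R(x_{\gamma^{-1}})$ for every inner detour and fixes $S(U)$. The result may contain new inner detours, so we iterate. The sum over trees which results is a combinatorial form of the composition rule for rational SFT in \cite{EGH}.

\begin{lem}\label{lem:j}
The powers $\sigma^n$ converge to a filtration-preserving retraction $j:M\to S(U)$ whose kernel is $J$.
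\end{lem}

\begin{proof}
Let $m>0$ be a lower bound for the areas of the polygons of $U_1$ and $U_2$. By \eqref{eq:stokes}, each substitution lowers the action by at least $m$. In particular $\sigma$ preserves the filtration. If $y$ is a word, any term of $\sigma^ny$ which still contains an inner detour has undergone at least $n$ substitutions, so its weight is at least $nm-\ell(y)$. Hence $\sigma^ny$ converges to an element of $S(U)$, and the same follows for all $y\in M$.

Since $j\sigma=j$, we have $j(J)=0$. Since $y-\sigma y\in J$ for all $y$ and $J$ is closed, we have $y-jy\in J$. Thus $\ker j=J$.
\end{proof}

\begin{lem}\label{lem:tree}
Let $v$ be a corner, a directed point not on $\Gamma$, or a detour along $\partial U$, and suppose that $v$ lies in $U_i$. Then $j(R_{U_i}(v))=R_U(v)$.
\end{lem}

\begin{proof}
By construction, $j(R_{U_i}(v))$ is a sum over finite rooted trees of polygons. The root is a polygon of $U_i$ with a marked occurrence of $v$. Every inner detour $x_\gamma$ of every polygon in the tree is matched with a detour $x_{\gamma^{-1}}$ of a neighboring polygon, which belongs to the other region. Glue the polygons along the matched arcs. At each end of such an arc the two left turns fit together into a smooth side, so the result is a polygon of $U$ with a marked occurrence of $v$. It has the same corners as the tree, and hence the same signed word.

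Conversely, given a polygon of $U$, the preimage of $\Gamma$ in its domain is a compact $1$-manifold. Cut the domain along the interval components, ignoring the closed ones. This produces a tree of disks. Each disk has a thin open collar which is connected and misses the preimages of $\Gamma$ and $\partial U$. The collar therefore maps into just one of $U_1$ and $U_2$, and the disk is a polygon of that region.

In a polygon of $U_1$ or $U_2$, the only interval components of the preimage of $\Gamma$ are the inner detours. So the two constructions are inverse to each other.
\end{proof}

Let $j_i$ denote the restriction of $j$ to $S(U_i)$.

\begin{thm}\label{thm:main}
The functors $j_1$ and $j_2$ are morphisms, and
\[
\xymatrix{I(\Gamma)\ar[r]^{w_2}\ar[d]_{w_1} & S(U_2)\ar[d]^{j_2}\\ S(U_1)\ar[r]^{j_1} & S(U)}
\]
is a pushout square of curved categories.
\end{thm}

\begin{proof}
Comparing \eqref{eq:d} and \eqref{eq:dx} for $U_i$ and for $U$, Lemma~\ref{lem:tree} shows that $jd_My=dy$ whenever $y$ is a path, a corner, or a detour along $\partial U$. Hence this holds for all $y\in S(U)$. For general $y\in M$ we have $y-jy\in J$, so \eqref{eq:dJ} gives $jd_My=jd_Mjy=djy$. Lemma~\ref{lem:tree} also shows that $j$ preserves the curvatures. Thus the $j_i$ are morphisms, and the square commutes because $j(J)=0$.

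Now let $f_i:S(U_i)\to Y$ be morphisms with $f_1w_1=f_2w_2$, and let $\kappa$ be the smaller of their constants. They combine to a functor on words which sends a word of weight $r$ into $\cF^{\kappa r}$. This extends to a continuous functor $f:M\to Y$ with $fd_M=df$ and $f(J)=0$. By Lemma~\ref{lem:j}, the restriction $\varphi$ of $f$ to $S(U)$ satisfies $\varphi j=f$. Since $j$ is onto, $\varphi$ commutes with $d$ and preserves the curvatures, so it is a morphism with $\varphi j_i=f_i$. It is unique because the images of $j_1$ and $j_2$ topologically generate $S(U)$.
\end{proof}

\begin{rem}\label{rem:full}
The theorem remains true, with the same proof, for the full subcategories on any set of objects which contains the points on $\Gamma$.
\end{rem}

\begin{example}
Take the unknot with one crossing, whose left lobe is a path $\lambda$ from ray $1$ to ray $0$ and whose right lobe is a path $\mu$ from ray $3$ to ray $2$. Cut the left lobe by a vertical line. Then $I(\Gamma)$ has a downward letter $x$ and an upward letter $x'$, with $dx=dx'=0$ and curvatures $xx'$ and $x'x$. On the left, $w(x)=\lambda$. On the right, $w(x')=c_0$ and $Dc_1=-\tau_1\mu-x\tau_0$. The pushout sets $x=\lambda$ and $x'=c_0$, and we recover the two terms in the differential of the unknot.
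\end{example}

\subsection{Several regions, and the Chekanov-Eliashberg algebra}\label{sec:CE}

Every component of a dividing curve separates the plane, so the complementary regions are the vertices of a tree whose edges are the components. Attaching one region at a time gives the following.

\begin{cor}
For any dividing curve, $S(\Lambda)$ is the colimit of the categories $S(U_i)$ of the complementary regions along the categories $I(\Gamma_e)$ of the components.
\end{cor}

Suppose now that no arc has action zero, which can be arranged by a small perturbation of the dividing curve. Then all curvatures lie in the ideal $\cF^{>0}$ of words of positive weight. The quotients $\bar I(\Gamma)$ and $\bar S(U)$ by this ideal are ordinary differential graded categories, and $\bar S(\R^2)$ is the Chekanov-Eliashberg algebra with coefficients in the fundamental groupoid of $\Lambda$.

\begin{cor}\label{cor:CE}
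$\bar S(U_1\cup U_2)$ is the pushout of $\bar S(U_1)\leftarrow\bar I(\Gamma)\to\bar S(U_2)$ among differential graded categories.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to targets with $F=0$ and $\cF^r=0$ for all $r>0$. Morphisms to such a target are exactly the differential graded functors defined on the quotient by $\cF^{>0}$.
\end{proof}

To recover the theorem of \cite{Siv}, take the resolution \cite{Ng03} of a simple front, and a vertical line over which the strands have the same order in $y$ as in $z$. The arcs of positive action are the downward ones, and these are the generators $\rho_{ij}$ of $I_n$. They are positive for the right half-plane. The polygons which survive in the quotient are the admissible disks and half-disks of \cite{Siv}. Reduce the coefficients modulo $2$ and the grading modulo twice the rotation number, identify all objects, and set all paths equal to $1$. These operations respect the pushout, and they turn the categories of the left and right half-planes into Sivek's type A and type D algebras.

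\section{Tangle replacement and invariance}\label{sec:moves}

Suppose that $\Lambda'$ and $\Lambda$ coincide except over the interior of a round disk $B$. We discard the objects over the interior of $B$, as Remark~\ref{rem:full} allows. Write $S'(B)$ and $S(B)$ for the categories of the two tangles, and $w'$ and $w$ for the morphisms to them from $I(\partial B)$. The following is immediate from Theorem~\ref{thm:main}; it is the analogue of Sivek's tangle replacement principle, without the need to move the tangle to the edge of the diagram.

\begin{prop}\label{prop:replace}
A morphism $f:S'(B)\to S(B)$ with $fw'=w$ induces a morphism $\tilde f:S(\Lambda')\to S(\Lambda)$. It fixes the paths and letters outside $B$, and $\tilde fj'=jf$ on $S'(B)$.
\end{prop}

For a Reidemeister move we can list the polygons of $B$ using a model in which every strand is a graph over the $x$-axis. The boundary of a polygon then passes through a vertical direction only while turning left, and hence does so exactly twice. So $x$ has one local maximum and one local minimum on the boundary, and it has no interior critical points. Its level sets in the domain are therefore single intervals, and \emph{every polygon of $B$ is embedded}.

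\subsection{Passing a triple point}

Let the two tangles consist of three straight chords, related by a third Reidemeister move. In this subsection we number the six endpoints clockwise by $k\in\Z/6$. Let $\tau_k$ be the strand from $k$ to $k+3$, and let $a_k$ and $b_k$ be the convex paths with one corner from $k$ to $k+1$ and from $k$ to $k+2$. The relations \eqref{eq:rel} become
\begin{equation}\label{eq:rel3}
\tau_k\tau_{k+3}=1,\qquad\tau_ka_{k+3}+a_k\tau_{k+1}=0,\qquad\tau_kb_{k+3}+b_k\tau_{k+2}=0 .
\end{equation}
Put $m_k=b_k\tau_{k+2}b_{k+5}$. Let $\chi_k=1$ if the face of $\Lambda$ between the endpoints $k$ and $k+1$ shares a side with the central triangle, and $\chi_k=0$ otherwise. Then $\chi_{k+1}=1-\chi_k$, and the move replaces $\chi_k$ by $1-\chi_k$.

\begin{lem}\label{lem:R3}
There is an isomorphism $f:S'(B)\to S(B)$ with $fw'=w$ which fixes the paths, the detours and the $b_k$, and satisfies $f(a_k)=a_k+(2\chi_k-1)m_k$.
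\end{lem}

\begin{proof}
By \eqref{eq:rel3} we have $\tau_km_{k+3}=-b_kb_{k+2}=m_k\tau_{k+1}$, so $f$ respects the relations. Its inverse has the same form. If the letter of $a_k$ jumps to a higher strand, then so does one of the two letters of $m_k$. Hence $f$ and its inverse satisfy the filtration condition for some $\kappa$.

The polygons of $B$ are convex. Apart from the central triangle, they are the half-disks cut off by one strand, the sectors cut off by two strands, and the three faces which share a side with the triangle. The last of these have boundary $m_k$ followed by a detour. Thus $w$ sends the clockwise arcs of one, two and three steps starting at $k$ to
\[
a_k+\chi_km_k,\qquad b_k,\qquad\tau_k ,
\]
and it sends longer clockwise arcs to zero. The same holds for $w'$ with $1-\chi_k$ in place of $\chi_k$, so $fw'=w$. These formulas also show that the image of $w'$ topologically generates $S'(B)$. Since $w$ and $w'$ are morphisms, $f$ therefore preserves the grading, the differential and the curvature.
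\end{proof}

\subsection{Removing a bigon}

Number the endpoints $1,2,3,4$ counterclockwise, starting at the upper left. Both tangles have a strand from $1$ to $4$ and a strand from $2$ to $3$, and we write $\lambda_{ij}$ for the path from $i$ to $j$. The strands are disjoint in the diagram of $\Lambda$. In that of $\Lambda'$ they cross twice and form a bigon, which we assume has smaller area than every other face. Call a corner \emph{vertical} if it occupies the top or bottom quadrant at one of these two crossings.

\begin{lem}\label{lem:R2}
There is a morphism $f:S'(B)\to S(B)$ with $fw'=w$ which fixes the paths and detours and kills the vertical corners.
\end{lem}

\begin{proof}
Let $c:2\to1$ and $c':4\to3$ be the convex paths with one corner, at the left and right crossing respectively. Let $x_{12}$ and $x_{34}$ be the shortest detours with the indicated endpoints. We complete the definition of $f$ by
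\[
f(c)=\lambda_{23}x_{34}\lambda_{41},\qquad f(c')=\lambda_{41}x_{12}\lambda_{23}.
\]

For $\Lambda$, the polygons of $B$ are the four half-disks cut off by a single strand and the band with boundary $x_{12}\lambda_{23}x_{34}\lambda_{41}$. For $\Lambda'$, the polygons without vertical corners are the four half-disks, the bigon, and the triangles with boundaries $x_{12}c$ and $x_{34}c'$. Comparing the lists gives $fw'=w$. In particular $f$ preserves degrees and curvatures. Applying \eqref{eq:stokes} to the bigon and the triangles gives $\ell(x_{34})<\ell(c)$ and $\ell(x_{12})<\ell(c')$, so $f$ preserves the filtration.

Let $N$ be the closed ideal generated by the vertical corners. At the left crossing, number the rays so that $c=c_0$; then $c_1$ is the top corner. Modulo $N$, only the left triangle contributes to $C_0$ and only the bigon contributes to $C_2$. The other corner of the bigon is opposite to that of $c'$, and so has the opposite sign. Hence \eqref{eq:d}, followed by the path to the endpoint $3$, gives
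\[
Dc_1\equiv\lambda_{14}c'-x_{12}\lambda_{23}=\lambda_{14}\bigl(c'-f(c')\bigr)\pmod N .
\]
Rotating the picture by a half turn, the bottom corner at the right crossing gives $\lambda_{32}(c-f(c))$ in the same way. So $\ker f$ is the closed ideal generated by the vertical corners and their differentials. This ideal is preserved by $d$, since $d^2N=[F,N]\subset N$.

It follows that $d$ descends to a derivation of $S(B)$. This derivation vanishes on paths, because every product $c_kc_{k+1}$ lies in $N$. It agrees with the differential of $S(B)$ on detours, because $fw'=w$. Hence $fd=df$.
\end{proof}

\subsection{Invariance under Legendrian isotopy}

Choose a base point on each component of $\Lambda$, and let the LSFT algebra $A(\Lambda)$ be the direct sum of the morphism spaces between the base points. After choosing paths from the base points to the ends of the Reeb chords, $A(\Lambda)$ is topologically free on generators $q$, $p$ and invertible loops $t$. From now on we filter it by the number of $p$'s, which gives the same completion as the weight. Note that $F\in\cF^1$.

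We recall the operations of \cite[Section 2.2]{Ng10}. For links, all of them are required to respect sources and targets.
\begin{enumerate}
\item A \emph{basis change} is a finite composition of graded, filtered \emph{elementary automorphisms}. Such an automorphism either multiplies the $q$'s and $p$'s by signs and powers of the $t$'s, or changes a single generator by
\[
q\mapsto q+v+\cF^1,\qquad p\mapsto p+v+\cF^2,\qquad\text{or}\qquad t\mapsto t+\cF^1 ,
\]
where $v$ does not involve that generator.
\item A \emph{gauge change} by $\alpha\in\cF^1$ of degree $-1$ replaces $d$ and $F$ by $d_\alpha=d+[\alpha,\cdot\,]$ and $F_\alpha=F+d\alpha+\alpha^2$.
\item A \emph{stabilization} adds two pairs of generators $q_a,p_a$ and $q_b,p_b$, the degrees in each pair summing to $-1$, with
\[
dq_a=q_b,\qquad dq_b=[F,q_a],\qquad dp_b=p_a,\qquad dp_a=[F,p_b].
\]
\end{enumerate}
Two algebras are \emph{equivalent} if they are related by finitely many of these operations and their inverses.

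\begin{thm}\label{thm:inv}
The equivalence class of $A(\Lambda)$ is invariant under arbitrary Legendrian isotopies, where the base points and the numbers $\theta_u$ are carried along the isotopy.
\end{thm}

The main step is to upgrade Lemma~\ref{lem:R2} to an equivalence. Order the generators by listing the $t$'s, then the $q$'s by increasing length, and then the $p$'s by decreasing length. Let $d_0$ be the differential induced on the associated graded algebra. Then $d_0^2=0$, and by \eqref{eq:stokes} the element $d_0g$ involves only generators earlier than $g$.

Call a filtered endomorphism \emph{triangular} if its associated graded map fixes the $t$'s and sends every other generator $g$ to $\pm g$ plus a polynomial in earlier generators.

\begin{lem}\label{lem:tri}
A triangular endomorphism is a basis change.
\end{lem}

\begin{proof}
Its associated graded map is a basis change, as we see by changing the generators one at a time in order. So we may assume that the endomorphism $\phi$ has $\gr\phi=1$. For a generator $g$, let $e$ be the elementary automorphism with $e(g)=\phi(g)$. Then $e^{-1}\phi$ fixes $g$ as well as every generator fixed by $\phi$, and its associated graded map is still the identity. We conclude by induction.
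\end{proof}

\begin{prop}\label{prop:R2}
In the situation of Lemma~\ref{lem:R2}, suppose that the base points lie outside $B$, and that no other Reeb chord has length in the closed interval between the lengths of the two chords in $B$. Then $A'=A(\Lambda')$ is equivalent to $A=A(\Lambda)$.
\end{prop}

\begin{proof}
Steps 1 and 2 follow Chekanov's argument \cite{Che}; compare also \cite{Ng10}. Step 3 is an obstruction argument in which we correct the map and the gauge together. In particular, we never need to know that the curvature is independent of the new generators.

\emph{Step 1.} Let $a$ be the longer and $b$ the shorter of the two chords. The bigon has corners $p_a$ and $q_b$, and the vertical corners carry $q_a$ and $p_b$. The pairs $q_b,q_a$ and $p_a,p_b$ are consecutive in our order. By \eqref{eq:stokes}, the bigon is the only polygon which has a corner $q_b$ and has $p_a$ as its only positive corner. Choose the paths to the ends of $a$ and $b$ so that they differ by the sides of the bigon. Then the map $\psi$ with $\psi(q_b)=dq_a$ and $\psi(p_a)=dp_b$ which fixes the other generators is triangular.

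Let $d'$ and $F'$ be the differential and curvature of $A'$ pulled back by $\psi$, so that $d'q_a=q_b$ and $d'p_b=p_a$. The morphism $\tilde f$ given by Lemma~\ref{lem:R2} and Proposition~\ref{prop:replace} kills $q_a$ and $p_b$, and hence also their differentials. Thus $\tilde f\psi$ is the projection $A'\to A$ which kills the four new generators and fixes the others. In particular, this projection carries $d'$ and $F'$ to $d$ and $F$. Let $K$ be its kernel.

\emph{Step 2.} We construct a DGA map $s_0:\gr A\to\gr A'$ such that $s_0(g)-g\in K_{<g}$ for each generator $g$. Here $K_{<g}$ is the intersection of $\gr K$ with the subalgebra of $\gr A'$ on the generators before $g$. We put $s_0(t)=t$.

Suppose that $s_0$ is defined before $g$. Extended by the identity on the new generators, it identifies that subalgebra with the free product of the corresponding subalgebra of $\gr A$ and zero, one or two pairs of generators $y,d_0'y$. Under this identification $K_{<g}$ is the ideal generated by these pairs. This ideal is acyclic, by the usual homotopy acting on the first new letter of a word. The cycle $s_0(d_0g)-d'_0g\in K_{<g}$ is therefore $d'_0h$ for some $h\in K_{<g}$ with the same degree and number of $p$'s as $g$, and we set $s_0(g)=g+h$. At the end of the induction, the same argument shows that $\gr K$ is acyclic.

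\emph{Step 3.} Let $s:A\to A'$ be a filtered algebra section of the projection with $\gr s=s_0$, and let $\alpha\in\cF^1K$ have degree $-1$. Put
\[
E=d'_\alpha s-sd,\qquad G=F'_\alpha-s(F).
\]
Then $E$ is a derivation along $s$ with values in $K$, and $G\in K$. The curvature identities give
\begin{equation}\label{eq:obs}
d'_\alpha G=-E(F),\qquad d'_\alpha E+Ed=[G,s(\cdot)].
\end{equation}
Say that $(s,\alpha)$ has \emph{order $n$} if $E$ raises the filtration by $n$ and $G\in\cF^n$. The pair $(s_0,0)$ has order $1$. We show how to pass from order $n$ to order $n+1$.

Since $F\in\cF^1$, the first equation in \eqref{eq:obs} shows that $G$ is a cycle in $\gr^nK$. Choose $\beta\in\cF^nK$ with $d'_0\beta=-G$ there, and replace $\alpha$ by $\alpha+\beta$. This changes $G$ by $d'_\alpha\beta+\beta^2$, so now $G\in\cF^{n+1}$. It changes $E$ by $[\beta,s(\cdot)]$, so $E$ still raises the filtration by $n$.

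By the second equation in \eqref{eq:obs}, the leading term $\bar E:\gr^iA\to\gr^{i+n}K$ now satisfies $d'_0\bar E+\bar Ed_0=0$. We construct a derivation $H:\gr^iA\to\gr^{i+n}K$ along $s_0$, of degree zero, with
\[
d'_0H-Hd_0=-\bar E .
\]
If $H$ is defined before $g$, then $H(d_0g)-\bar E(g)$ is a cycle in $\gr K$, and we let $H(g)$ be a primitive of it. Now replace $s(g)$ by $s(g)+H(g)$ for every generator $g$; the new images of the $t$'s are invertible by completeness. This cancels $\bar E$, and it changes $s(F)$ only by an element of $\cF^{n+1}$. The new pair has order $n+1$.

The corrections converge, and in the limit $E=0$ and $G=0$.

\emph{Step 4.} Extend $s$ to the stabilization of $A$ by
\[
q_a\mapsto q_a,\qquad q_b\mapsto d'_\alpha q_a,\qquad p_b\mapsto p_b,\qquad p_a\mapsto d'_\alpha p_b .
\]
Since $(d'_\alpha)^2=[s(F),\cdot\,]$, this map carries the stabilized differential to $d'_\alpha$. It is triangular by Step 2. By Lemma~\ref{lem:tri}, $A'$ is obtained from $A$ by a stabilization, two basis changes and one gauge change.
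\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Changing the paths from the base points to the chords is a basis change. If a base point moves through a crossing along a path $\tau$, then conjugation by $\tau$ identifies the two algebras. The formula
\[
d(\tau y\tau^{-1})=\tau(dy)\tau^{-1}+[(d\tau)\tau^{-1},\tau y\tau^{-1}]
\]
shows that their differentials differ by a gauge change. A planar isotopy of the diagram does not change $A(\Lambda)$.

In a generic Legendrian isotopy, the only other events are finitely many triple points and self-tangencies of the diagram. They occur away from the base points, and the chord at a tangency has a different length from all the other chords. At such a moment, perturb the link slightly in the two directions by changing one strand over a small round disk $B$. A second small bump inside $B$ restores the $z$-coordinate, so nothing changes outside $B$. The resulting diagrams are planar isotopic to those just before and just after the event.

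For a tangency, Proposition~\ref{prop:R2} applies once the perturbation is small enough. For a triple point, Lemma~\ref{lem:R3} and Proposition~\ref{prop:replace} give an isomorphism which changes only the three letters occurring in the $a_k$. It adds to each of them a word in the $t$'s and the three letters occurring in the $b_k$, so it is a composition of three elementary automorphisms.
\end{proof}

\end{document}
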